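\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,booktabs,tabularx}
\usepackage{hyperref}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\nr}{\mathrm{nr}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\tr}{tr}

\begin{document}

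\title{On minimal visualizations of the Shafarevich--Tate group\\ in dimensions two and three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Banwait, Caro and Chidambaram answered a question of Mazur by finding an elliptic curve $E/\Q$ for which $\Sha(E)[5]$ has minimal visualizations of dimensions $2$ and $3$. Their proof rests on several computations in Magma and SageMath. We prove the same theorem, with the same abelian varieties, by an argument that can be checked by hand once the tabulated value of $L(E,1)$ is granted. After a quadratic twist, the three mod $5$ representations involved have conductor $348$. There are only four newforms of that level, so both of the required congruences follow from counting points over $\F_{11}$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $E$ be an elliptic curve over $\Q$, embedded in an abelian variety $W/\Q$. Following Mazur \cite{Mazur} and Cremona--Mazur \cite{CM}, a class in $\Sha(E)$ is called \textsf{visible} in $W$ if it dies in $H^1(\Q,W)$. The usual source of such $W$ is a congruence: one glues $E$ to a second abelian variety along a common finite Galois module, and the rational points of the second variety produce visible classes. Agashe and Stein \cite{AS} gave local conditions under which these classes lie in $\Sha(E)$. Fisher \cite{Fisher} applied the method to genus $2$ Jacobians with real multiplication, and so obtained visualizations in threefolds.

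\subsection{Mazur's question on minimal visualizations}

The embeddings $E\hookrightarrow W$ in which all of $\Sha(E)[n]$ is visible are the objects of the category $\V(E/\Q,n)$ of \cite{BCC}. An object is \textsf{minimal} if no proper abelian subvariety of $W$ containing $E$ visualizes $\Sha(E)[n]$.

\begin{question}[Mazur]
Can two minimal objects of $\V(E/\Q,n)$ have different dimensions?
\end{question}

Banwait, Caro and Chidambaram showed that they can. Put $f=x^6+2x^4+12x^3+5x^2+6x+1$ and
\begin{align*}
E&: y^2=x^3-x^2-169321x-28379327,\\
F&: y^2=x^3-x^2-2285384981x-42050896792563,\\
C&: -2y^2=f(x),\qquad J=\Jac(C).
\end{align*}
The curve $E$ is \texttt{161472.bz1} in \cite{LMFDB}, of conductor $2^6\cdot3\cdot29^2$.

\begin{theorem}[{\cite[Theorem 1.5]{BCC}}]\label{thm:main}
\leavevmode
\begin{enumerate}
\item There is an isomorphism of Galois modules $E[5]\cong F[5]$. If $\Delta$ is its graph, then $\Sha(E)[5]$ is visible in the abelian surface $A=(E\times F)/\Delta$.
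\item There is an isomorphism from $E[5]$ onto a Galois submodule of $J[5]$. If $\Delta$ is its graph, then $\Sha(E)[5]$ is visible in the abelian threefold $B=(E\times J)/\Delta$.
\item The objects $A$ and $B$ of $\V(E/\Q,5)$ are minimal.
\end{enumerate}
\end{theorem}

\subsection{A simpler proof}

The theorem and the discovery of $E$, $F$ and $C$ belong to \cite{BCC}; our contribution is the proof. Its main observation is that twisting by $-58$ brings the conductors of all the relevant mod $5$ representations down to $348$, where one trace of Frobenius determines the representation. Table~\ref{tab:compare} compares our argument with that of \cite{BCC}, the only earlier one known to us.

\begin{table}[htbp]
\centering
\caption{The ingredients of the two proofs}\label{tab:compare}
\begin{tabularx}{\textwidth}{l X X}
\toprule
\textbf{Ingredient} & \textbf{In \cite{BCC}} & \textbf{Here}\\
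\midrule
$E[5]\cong F[5]$ & Parametrization of $X_E(5)$, in Magma & Lemma~\ref{lem:348} and a count over $\F_{11}$\\
\addlinespace
$E[5]\cong J[\sqrt5]$ & Traces for $p<1000$; certification by algebraizing an analytically computed kernel & Lemma~\ref{lem:348} and a count over $\F_{11}$\\
\addlinespace
Ranks of $F$ and $J$ & Computed in Magma & Two explicit points on each\\
\addlinespace
Conditions at $2,3,29$ & Tamagawa numbers of $E$, $F$ and $J$, by machine & $H^1(\Q_\ell,E[5])=0$\\
\bottomrule
\end{tabularx}
\end{table}

We quote two facts from tables. One is the list of four newforms of level $348$. The other is the analytic order of $\Sha(E)$, on which \cite{BCC} also relies; we use it only to bound $\Sha(E)[5]$ from above. The one substantial general theorem that we add is Serre's modularity conjecture. We need it only over $\F_5$ with cyclotomic determinant, where modularity was proved together with that of elliptic curves \cite{BCDT}.

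The techniques are known ones. Identifying a residual representation from its conductor and a list of newforms goes back to Serre \cite{Serre}. Frengley and Laird \cite{FL} use modularity, with computed conductors and Sturm bounds, to prove other congruences for visibility. Step~2 below is a fragment of the usual $2$-descent (see \cite{CF}). Step~3 is the argument of \cite{CM,AS,Fisher}, written out in the form that we need.

Section~\ref{sec:prelim} states the results that we quote and proves the lemma on level $348$. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The twist by $-58$}

The curves $E$, $F$ and $C$ are the quadratic twists by $-58$ of
\begin{align*}
E_0&: y^2=t^3+t^2-50t+129, & \disc E_0&=-2^4\cdot3^7\cdot29,\\
F_0&: y^2=t^3+1432t^2+4176t+1044, & \disc F_0&=2^8\cdot3^2\cdot29\cdot89^5,\\
C_0&: y^2=29f(x), & \disc f&=2^6\cdot3^4\cdot29^4.
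\end{align*}
For $E$ substitute $x=-58t-19$, and for $F$ substitute $x=-58t-27685$. The invariants $c_4$ of $E_0$ and $F_0$ are $2^4\cdot151$ and $2^8\cdot127381$, so both curves have multiplicative reduction at their odd bad primes. Write $J_0=\Jac(C_0)$. Both $J_0$ and $J$ have good reduction outside $\{2,3,29\}$.

\subsection{Real multiplication}

Let $\cO=\Z[(1+\sqrt5)/2]$. By Brumer \cite{Brumer} and Hashimoto \cite{Hashimoto}, the Jacobian of
\[
w^2+\bigl(x^3+x+1+c(x^2+x)\bigr)w=-bdx^4+(b-d-2bd)x^3+(1+3b-bd)x^2+(1+3b)x+b
\]
has real multiplication by $\cO$ over $\Q(b,c,d)$. Endomorphisms of an abelian scheme over a normal base extend from the generic fibre, so the action passes to every smooth member. At $(b,c,d)=(0,0,-5/2)$ we get
\begin{equation}\label{eq:brumer}
w^2+(x^3+x+1)w=\tfrac52x^3+x^2+x,
\end{equation}
which is $y^2=f(x)$ with $y=2w+x^3+x+1$. Hence $\cO$ acts over $\Q$ on the quadratic twists $J_0$ and $J$.

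The Tate module $T_5J_0$ is free of rank $2$ over $\Z_5[\sqrt5]$, and its determinant over this ring is the cyclotomic character \cite[\S4.5]{Ribet}. Its reduction modulo $\sqrt5$ is $J_0[\sqrt5]$. Let $\ell\ne5$ be a good prime. If $\Frob_\ell$ has trace $a+b\sqrt5$ over $\Z_5[\sqrt5]$, then it has trace $2a$ over $\Z_5$. Therefore
\begin{equation}\label{eq:trace}
\tr\bigl(\Frob_\ell\mid J_0[\sqrt5]\bigr)\equiv\tfrac12\bigl(\ell+1-\#C_0(\F_\ell)\bigr)\pmod5.
\end{equation}

\subsection{Representations of conductor $348$}

Let $\rho\colon G_\Q\to\GL_2(\F_5)$ be a representation, and let $N(\rho)$ be its Artin conductor away from $5$. At a tamely ramified prime, the exponent of $N(\rho)$ is the codimension of the inertia invariants. We use the following case of Serre's conjecture \cite{Serre}, now a theorem \cite{KW}: \emph{if $\rho$ is irreducible, has cyclotomic determinant and is finite flat at $5$, then it arises from a newform of weight $2$ on $\Gamma_0(N(\rho))$.}

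\begin{lemma}\label{lem:348}
Suppose that $\rho$ has cyclotomic determinant and is finite flat at $5$, that $N(\rho)\in\{12,348\}$, and that $\tr\rho(\Frob_{11})=-1$. Then $\rho\cong E_0[5]$.
\end{lemma}

\begin{proof}
The characteristic polynomial of $\rho(\Frob_{11})$ is $X^2+X+1$, which is irreducible over $\F_5$. So $\rho$ is irreducible and arises from a newform of level $12$ or $348$. There is none of level $12$. The new subspace of $S_2(\Gamma_0(348))$ has dimension $4$, and its newforms belong to the following curves \cite[Table 1]{Cremona}:
\[
\begin{array}{l|r}
\text{curve} & a_{11}\\ \hline
y^2=t^3-t^2+2t+1 & -3\\
y^2=t^3+t^2-2t-3 & 1\\
y^2=t^3-t^2-94t+3973 & 3\\
y^2=t^3+t^2-50t+129 & -1
\end{array}
\]
Only the last, which is $E_0$, has $a_{11}\equiv-1\pmod 5$.
\end{proof}

\subsection{The Selmer group of $E$}

As in \cite[Section 3]{BCC}, we take from \cite{LMFDB} that $E$ has analytic rank $0$ and that $\Sha(E)$ has analytic order $25$. The torsion is trivial and the Tamagawa product is $2$, so this says that $L(E,1)/\Omega_E=50$.

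Kato's theorem (\cite{Kato}; see \cite[\S4]{GJPST} for this form) states: \emph{if $L(E,1)\neq0$, then $E(\Q)$ and $\Sha(E)$ are finite, and $\ord_p\#\Sha(E)\le\ord_p(L(E,1)/\Omega_E)$ for each good prime $p\geq5$ at which the mod $p$ representation is surjective.} The representation $E[5]$ is a twist of $E_0[5]$, so it is irreducible. Its image contains a transvection, because $E$ has type $\mathrm I_7$ at $3$, and its determinant is onto. Hence it is surjective. It follows that $E(\Q)/5E(\Q)=0$ and
\begin{equation}\label{eq:selmer}
\Sel_5(E)\cong\Sha(E)[5],\qquad \#\Sel_5(E)\le25.
\end{equation}

\section{The two minimal visualizations}\label{sec:proof}

We use three standard facts about an abelian variety over $\Q_\ell^{\nr}$, where $\ell\ne5$.
\begin{itemize}
\item The inertia invariants of its $5$-torsion are the $5$-torsion of the special fibre of its N\'eron model \cite[\S1]{ST}.
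\item If it acquires good reduction over a finite Galois extension $K$, then inertia acts on its $5$-adic Tate module through the action of $\Gal(K/\Q_\ell^{\nr})$ on the good special fibre \cite[\S2]{ST}.
\item For the Jacobian of a curve with a rational point, the N\'eron special fibre is read off from the special fibre of a regular model. The identity component is its $\mathrm{Pic}^0$, and the component group is given by its intersection matrix \cite[\S\S9.5--9.6]{BLR}.
\end{itemize}

\subsection*{Step 1. Establish the congruences}

\begin{proposition}\label{prop:cong}
There are isomorphisms of Galois modules $F[5]\cong E[5]\cong J[\sqrt5]$.
\end{proposition}

\begin{proof}
By twisting, it suffices to apply Lemma~\ref{lem:348} to $F_0[5]$ and $J_0[\sqrt5]$. Both have cyclotomic determinant, and both are finite flat at $5$ by good reduction. By the theory of the Tate curve, $F_0[5]$ has conductor exponent $1$ at $3$ and $29$, and is unramified at $89$. We now find the remaining exponents and the traces.

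\smallskip
\emph{The prime $2$.} Work over $K=\Q_2^{\nr}(\varpi)$, where $\varpi^3=2$. The substitution $t=\varpi^4X$, $y=4Y+2$ gives a model of $F_0$ with reduction $Y^2+Y=X^3+1$. Since $29$ is a square in $\Q_2^{\nr}$, we may use \eqref{eq:brumer} for $C_0$. Each of the substitutions
\[
(x,w)=(\varpi X,\,Y),\qquad (1/x,\,w/x^3)=(\varpi X,\,Y)
\]
gives an integral equation with reduction $Y^2+Y=X^3$. Thus a regular model of $C_0$ over $K$ has two components of genus $1$. So $J_0$ has good reduction over $K$, with special fibre the product of these two elliptic curves.

On all three elliptic curves, a generator $\tau$ of $\Gal(K/\Q_2^{\nr})$ fixes $Y$ and multiplies $X$ by a primitive cube root of unity. Hence $1+\tau+\tau^2=0$ on $F_0[5]$ and on $J_0[5]$. The ramification is tame and there are no nonzero invariants, so $F_0[5]$ and $J_0[\sqrt5]$ both have exponent $2$.

\smallskip
\emph{The prime $3$.} Over $\Q_3^{\nr}$, both $C_0$ and $C$ become $y^2=f(x)$, and
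\[
f\equiv(x^2+1)(x-1)^2(x+1)^2\pmod3.
\]
The reduction is an irreducible rational curve with two nodes. Their thicknesses add up to $\ord_3\disc f=4$, and each is at least $2$ because $9$ divides $f(1)=27$ and $f(-1)=-9$. So each node has thickness $2$ and is resolved by a single exceptional curve. The component group is therefore
\begin{equation}\label{eq:phi}
\Phi\cong(\Z/2\Z)^2,
\end{equation}
and a divisor of degree $0$ maps to its intersection numbers with the two exceptional curves, modulo $2$. The identity component is a torus $T$ of dimension $2$, on which $5$ has degree $25$ and so $\sqrt5$ has degree $5$. The inertia invariants of $J_0[\sqrt5]$ are thus $T[\sqrt5]$, of order $5$. Semistability makes the ramification tame, so the exponent is $1$.

\smallskip
\emph{The prime $29$.} We have $f\equiv(x-5)^5(x-4)\pmod{29}$ and $f(5)=29\cdot639$, with $639\equiv1\pmod{29}$. Let $\varpi^5=29$. The substitution $x=5+\varpi X$, $y=29Y$ gives a model of $C_0$ with smooth reduction $Y^2=X^5+1$. Hence
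\begin{equation}\label{eq:29}
\text{inertia at $29$ acts on $T_5J_0$ through a group of order dividing $5$.}
\end{equation}
Such a group fixes a nonzero vector of $J_0[\sqrt5]$, so the exponent is at most $1$.

\smallskip
\emph{The traces.} At $0,1,\dots,10$, the cubic defining $F_0$ and the sextic $f$ take the values
\[
10,9,7,10,2,0,10,5,2,7,4\qquad\text{and}\qquad 1,5,5,3,3,7,5,3,1,9,2
\]
modulo $11$. The nonzero squares are $1,3,4,5,9$, and $29\equiv7$ is not among them. Hence $\#F_0(\F_{11})=8$ and $\#C_0(\F_{11})=4$. The trace of $\Frob_{11}$ is $12-8$ on $F_0[5]$, and by \eqref{eq:trace} it is $(12-4)/2$ on $J_0[\sqrt5]$. Both are $-1$ modulo $5$, so Lemma~\ref{lem:348} applies.
\end{proof}

\subsection*{Step 2. Exhibit rational points}

\begin{proposition}\label{prop:points}
The groups $F(\Q)/5F(\Q)$ and $J(\Q)/\sqrt5J(\Q)$ have order at least $25$.
\end{proposition}

\begin{proof}
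It suffices to show that $F(\Q)$ has rank at least $2$ over $\Z$, and that $J(\Q)$ has rank at least $2$ over $\cO$.

\smallskip
\emph{The curve $F$.} In the coordinate $s=x+27685$, the curve is
\begin{equation}\label{eq:h}
y^2=h(s)=s^3-83056s^2+14048064s-203696928,
\end{equation}
and it contains the points
\[
P_1=\Bigl(\frac{5801}{19^2},\frac{5323181}{19^3}\Bigr),\qquad
P_2=\Bigl(\frac{37593}{38^2},\frac{564287421}{38^3}\Bigr).
\]
Consider two homomorphisms $F(\Q)\to\{\pm1\}$. The first records the component of $F(\R)$. It is $-1$ at both points, since $s(P_i)<1000$ and $h(1000)<0$. The second is reduction modulo $7$, followed by the descent character $\bigl(\frac{s-2}{7}\bigr)$ attached to the root $2$ of $h$ modulo $7$. As $s(P_1)\equiv3$ and $s(P_2)\equiv5$, its values are $1$ and $-1$. So $P_1$ and $P_2$ are independent in $F(\Q)/2F(\Q)$. Finally $F(\Q)[2]=0$, because every root of the cubic defining $F_0$ has $2$-adic valuation $2/3$. Hence the rank is at least $2$.

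\smallskip
\emph{The Jacobian $J$.} Write $C$ as $y^2=-2f(x)$, and let $D_\infty$ be the fibre over $x=\infty$. The identity
\[
(2x^3+3x^2+x)^2+2f=(x^2+2)(2x^2+1)(3x^2+6x+1)
\]
gives rational divisors $D_1$ and $D_2$ of degree $2$ on $C$. Both lie on $y=2x^3+3x^2+x$, the first over $x^2+2=0$ and the second over $3x^2+6x+1=0$. Let $Q_i=[D_i-D_\infty]\in J(\Q)$.

Modulo $2$ we have $f\equiv(x^3+x+1)^2$, which has no factor of degree $2$. In particular $f$ has no quadratic factor over $\Q$, so $J(\Q)[2]=0$. The $\cO$-rank of $J(\Q)$ is therefore the dimension of $J(\Q)/2J(\Q)$ over $\cO/2\cO=\F_4$. Consider the $\F_4$-linear map
\[
J(\Q)/2J(\Q)\longrightarrow\Phi
\]
to the component group \eqref{eq:phi} at $3$. The divisor $D_1$ consists of two $\Q_3$-points, one through each node, whereas $D_2$ and $D_\infty$ reduce to smooth points over $x=\infty$. So $Q_1\mapsto(1,1)$ and $Q_2\mapsto0$. It remains to prove that $Q_2\notin2J(\Q)$, for then the image and the kernel are both nonzero.

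Suppose that $Q_2+2R=0$ with $R\in J(\Q)$. Then $R\neq0$, so $R=[D-D_\infty]$ for a unique, hence rational, effective divisor $D$. Since $L(3D_\infty)=\langle1,x,x^2,x^3,y\rangle$, the divisor $D_2+2D$ is cut out by $v-\lambda y$, where $v\in\Z[x,z]$ is a cubic form and $\lambda\in\Z$, not both divisible by $2$. Taking norms gives an identity of binary sextic forms
\[
v^2+2\lambda^2f=c\,u\,r^2,\qquad u=3x^2+6xz+z^2.
\]
Here $r$ is a primitive integral quadratic form, and $c\in\Z$ by Gauss's lemma.

If $c$ is even, then $2\mid v$, so $\lambda$ is odd and $f\equiv(c/2)ur^2\pmod2$. If $c$ is odd, then $v\equiv(x+z)r\pmod2$, so $v^2\equiv(x+z)^2r^2\pmod4$ and
\[
\lambda^2f\equiv r^2\cdot\frac{cu-(x+z)^2}{2}\pmod2.
\]
The last factor is nonzero modulo $2$, since its coefficients of $x^2$ and $z^2$ differ by $c$. So $\lambda$ is again odd. In both cases $r$ divides $f$ modulo $2$, a contradiction.
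\end{proof}

\subsection*{Step 3. Deduce visibility}

We treat $A$ and $B$ together. Let $(G,\pi)$ be $(F,5)$ or $(J,\sqrt5)$, and identify $G[\pi]$ with $E[5]$ by Proposition~\ref{prop:cong}. Let $\Delta$ be the graph of this identification and put $W=(E\times G)/\Delta$. The map $E\to W$ is injective. The Kummer sequence for $\pi$ gives an injection
\[
\delta\colon G(\Q)/\pi G(\Q)\hookrightarrow H^1(\Q,G[\pi])=H^1(\Q,E[5]).
\]
We claim that its image lies in $\Sel_5(E)$. Let $P\in G(\Q)$, and let $\mathcal E$ and $\mathcal G$ be the N\'eron models of $E$ and $G$. The real place imposes no condition, as $5$ is odd. We check that $\delta(P)$ dies in $H^1(\Q_\ell,E)$ for every prime $\ell$.

\begin{itemize}
\item Let $\ell\in\{2,3,29\}$. The curve $E$ is additive at $2$ and $29$, and has type $\mathrm I_7$ at $3$. So its component group has order at most $4$ or equal to $7$, and its reduction has $\ell$ or $3\pm1$ nonsingular points over $\F_\ell$. Hence $E(\Q_\ell)[5]=0$. By local duality and the Euler characteristic formula, $\#H^1(\Q_\ell,E[5])=(\#E(\Q_\ell)[5])^2=1$.

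\item Let $\ell\notin\{2,3,5,29\}$. Then $P\in\mathcal G^0(\Z_\ell)$. Indeed, $G$ has good reduction unless $G=F$ and $\ell=89$. In that case the cubic \eqref{eq:h} reduces to $(s+3)^2(s-25)$, and $-28$ is not a square modulo $89$. So the reduction is nonsplit of type $\mathrm I_5$, and only the identity component is rational. Since $\pi$ is \'etale and surjective on $\mathcal G^0$, the class $\delta(P)$ is unramified. As $E$ has good reduction at $\ell$, unramified classes die in $H^1(\Q_\ell,E)$, by Lang's theorem and Hensel's lemma.

\item Let $\ell=5$, where $E$ and $G$ have good reduction. The fibre $\pi^{-1}(P)$ is a torsor over $\Z_5$ under the finite flat group scheme $\mathcal G[\pi]$. For odd $p$, the generic fibre functor on finite flat commutative group schemes over $\Z_p$ is fully faithful \cite[Corollaire 3.3.6]{Raynaud}. So our identification extends to $\mathcal G[\pi]\cong\mathcal E[5]$. The image of $\delta(P)$ in $H^1(\Q_5,E)$ therefore comes from an $\mathcal E$-torsor over $\Z_5$, which is trivial by Lang's theorem and Hensel's lemma.
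\end{itemize}

This proves the claim. Comparing orders in Proposition~\ref{prop:points} and \eqref{eq:selmer}, we obtain isomorphisms
\[
G(\Q)/\pi G(\Q)\xrightarrow{\ \delta\ }\Sel_5(E)\longrightarrow\Sha(E)[5]\cong(\Z/5\Z)^2.
\]
Each class $\delta(P)$ dies in $H^1(\Q,G)$, and the two maps $E[5]\to E\to W$ and $E[5]\to G\to W$ differ by a sign. Hence every element of $\Sha(E)[5]$ dies in $H^1(\Q,W)$. This proves parts (1) and (2) of Theorem~\ref{thm:main}.

\subsection*{Step 4. Verify minimality}

First, $J$ is simple over $\Q$. Otherwise its twist $J_0$ would be isogenous to a product of two elliptic curves. The group $\GL_2(\Q_5)$ has no element of order $5$, so \eqref{eq:29} would force $T_5J_0$ to be unramified at $29$. But $J_0[\sqrt5]\cong E_0[5]$ is ramified there, since $E_0$ has type $\mathrm I_1$.

The quotients $A/E\cong F/F[5]\cong F$ and $B/E\cong J/J[\sqrt5]\cong J$ are thus both simple. So the only proper abelian subvariety of $A$ or of $B$ that contains $E$ is $E$ itself. It does not visualize $\Sha(E)[5]$, which is nonzero by Step~3. This proves part (3) and completes the proof of Theorem~\ref{thm:main}. \qed

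\end{document}
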